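# The soft congestion limit of the p-system by a comparison principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bianchini and Perrin on the convergence of smooth solutions of the p-system with singular pressure $\varepsilon(v-1)^{-\gamma}$ to the free-congested system. The proof consists of one comparison lemma, one integration in time, and the Arzelà–Ascoli theorem. For $1<\gamma\le3$ we use the original hypotheses and obtain stronger conclusions: the velocity converges locally uniformly, and the singular pressure tends to zero at an explicit rate. For $\gamma>3$ we show that the original statement is false. We prove it under one further hypothesis, which is automatic for $\gamma\le3$ and has the optimal exponent.

## 1. Known results and statement

Fix $\kappa>0$, $\gamma>1$ and $\tilde\gamma\in(1,3)$. For $0<\varepsilon\le\varepsilon_0\le1$ consider
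$$
v_t=u_x,\qquad u_t+\big(p_\varepsilon(v)+\kappa v^{-\tilde\gamma}\big)_x=0,\qquad p_\varepsilon(v)=\frac{\varepsilon}{(v-1)^\gamma},\qquad x\in\mathbb R. \tag{1}
$$
Its formal limit is the free-congested system
$$
v_t=u_x,\qquad u_t+\big(p+\kappa v^{-\tilde\gamma}\big)_x=0,\qquad v\ge1,\quad p\ge0,\quad (v-1)p=0. \tag{2}
$$
In a *weak solution* of (2) with data $(v^0,u^0)$, the pressure $p$ is a measure, the constraints hold, $v_t=u_x$ a.e., and $v(0)=v^0$. The momentum equation, with initial value $u^0$, holds against test functions in $C_c^\infty([0,T)\times\mathbb R)$.

We usually omit the index $\varepsilon$. Put
$$
s=v-1,\qquad c_1=\sqrt{\gamma\varepsilon s^{-\gamma-1}},\qquad c_2=\sqrt{\kappa\tilde\gamma v^{-\tilde\gamma-1}},\qquad c=\sqrt{c_1^2+c_2^2}.
$$
The Riemann invariants are $w=u+\theta(v)$ and $z=u-\theta(v)$, where $\theta(v)=\int_v^\infty c$. Their gradients and the amount of compression are
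$$
\alpha=w_x=u_x-cv_x,\qquad \beta=z_x=u_x+cv_x,\qquad N=\max(-\alpha,0)+\max(-\beta,0).
$$

The following conditions **at $t=0$** are Assumptions 3.1–3.4 of [BP]. All constants are independent of $\varepsilon$.

- **(A1)** The data are $C^1$, $\;s\ge(\varepsilon/M)^{1/(\gamma-1)}$, and $|v|,|u|,|v_x|,|u_x|\le M$.
- **(A2)** $\sqrt c\,\alpha\le M$ and $\sqrt c\,\beta\le M$.
- **(A3)** $(\varepsilon s^{-\gamma-1})^{1/4}N\le M\varepsilon^\lambda$, where $\lambda=\frac1{2(\gamma-1)}$ if $\gamma\le3$ and $\lambda=\frac1{\gamma+1}$ if $\gamma>3$.
- **(A4)** $v\to v_\pm>1$ as $x\to\pm\infty$, and $\frac1{2\ell}\int_{-\ell}^{\ell}v\,dx\ge\underline v>1$ for all $\ell\ge\ell^*$.

### Previous work

The main result of Bianchini and Perrin [BP, Theorem 1.7] asserts the following under (A1)–(A4), for every $\gamma>1$. The smooth solutions exist on a common interval $[0,T]$, and along a subsequence:

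- the data converge locally uniformly and weakly-$*$ in $W^{1,\infty}$;
- $(v_\varepsilon,u_\varepsilon)$ converges weakly-$*$ in $L^\infty(0,T;W^{1,\infty})$;
- $v_\varepsilon$ converges locally uniformly, and $u_\varepsilon$ converges in $L^q(0,T;C[-L,L])$ for all finite $q,L$;
- $p_\varepsilon(v_\varepsilon)$ converges locally as a measure.

The limit is a weak solution of (2), and $u_x=0$ a.e. on $\{v=1\}$.

Their argument builds on [L, CPZ]. It estimates a Riccati coefficient in three asymptotic regimes and follows characteristics from one regime to another. It then uses a nonlocal test function to bound the pressure, the Aubin–Lions–Simon lemma, a limit in the exclusion relation $(v-1)p=0$, and a renormalization argument. I know of no other proof. Later work treats different settings, such as small BV perturbations of an interface [ABP] and a particle approximation of the pressureless system [P].

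### What is new

For $\gamma>3$ we need one more condition at $t=0$:

- **(A5)** $N\le Ms$.

For $\gamma\le3$ it follows from (A1) and (A3), with a larger constant, as Step 2 below shows.

**Theorem 1.** *Assume (A1)–(A4), and also (A5) if $\gamma>3$. There is $T>0$, independent of $\varepsilon$, such that:*

1. *The classical solution of (1) exists on $[0,T]\times\mathbb R$, and $v,u,v_x,u_x,v_t$ are bounded uniformly in $\varepsilon$.*
2. *For every $L>0$,*
$$\int_0^T\sup_{|x|\le L}p_\varepsilon(v_\varepsilon)\,dt\le C_L\,\varepsilon^{1/(3\gamma-1)}.$$
3. *Every sequence $\varepsilon\to0$ has a subsequence along which $(v_\varepsilon,u_\varepsilon)\to(v,u)$ locally uniformly on $[0,T]\times\mathbb R$ and weakly-$*$ in $L^\infty(0,T;W^{1,\infty})$. The data converge locally uniformly and weakly-$*$ in $W^{1,\infty}$. The limit is Lipschitz, $(v,u,0)$ is a weak solution of (2) with the limit data, and $u_x=0$ a.e. on $\{v=1\}$.*

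This contains every conclusion listed above. It also identifies the limit pressure: under these hypotheses, $p=0$.

For $\gamma>3$ the statement of [BP] cannot be proved as printed, and (A5) cannot be relaxed to any smaller power of $s$.

**Theorem 2.** *Let $\gamma>3$.*

*(a) There are data satisfying (A1)–(A4) that converge uniformly, but whose limit admits no weak solution of (2) with $(v,u)\in L^\infty(0,T;W^{1,\infty})$, for any $T>0$.*

*(b) For each $\vartheta\in(0,1)$ there are data satisfying (A1)–(A4) and $N\le Ms^\vartheta$ whose classical life-span tends to $0$ with $\varepsilon$.*

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 proves Theorem 2. No result of [BP] is used, and its separate theorems at fixed $\varepsilon$ are not our subject.

Our only PDE input is the classical local theory at fixed $\varepsilon$ (see [D, §7.8]). Call a $C^1$ solution on $[0,\tau]\times\mathbb R$ *classical* if $s>0$ and $u,v,1/s,u_x,v_x$ are bounded. Then $C^1$ data with these properties generate a unique local classical solution, which continues as long as those five quantities stay bounded. In Theorem 2(b) only, we also use uniqueness of $C^1$ solutions in their characteristic domain of determinacy.

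Constants $C$ and $C_L$ never depend on $\varepsilon$.

## 2. A comparison principle

Let $D_\pm=\partial_t\pm c\,\partial_x$ and $k=-c'(v)/(2c)>0$. For a classical solution, (1) gives
$$
D_+w=D_-z=0,\qquad D_+v=\beta,\qquad D_-v=\alpha,
$$
and
$$
v_t=u_x=\tfrac12(\alpha+\beta),\qquad cv_x=\tfrac12(\beta-\alpha). \tag{3}
$$
We also have Lax's equations [L], in the form used in [C]:
$$
D_+\alpha=k\alpha(\beta-\alpha),\qquad D_-\beta=k\beta(\alpha-\beta). \tag{4}
$$
These require only $C^1$ regularity. Indeed, let $X(t,\xi)$ be the flow of $\dot X=c$. Differentiating $w(t,X)=w(0,\xi)$ in $\xi$ gives $\alpha(t,X)\exp\int_0^tc_x=\alpha(0,\xi)$. Hence $D_+\alpha=-c_x\alpha$, and $c_x=k(\alpha-\beta)$ by (3). The second equation is symmetric.

The next lemma says that sub- and supersolutions of Burgers' equation in the variables $(t,v)$ give barriers for $\alpha$ and $\beta$. The constant upper barrier is due to G. Chen [C], who also used density-weighted gradients to obtain upper bounds. What drives our proof is a lower barrier that vanishes at $v=1$.

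**Lemma 3.** *Consider a classical solution on $[0,\tau]$. Let $b(t,v)$ be $C^1$ and satisfy $b_v\le kb$, for $t\in[0,\tau]$ and $v$ in the closure of the range of the solution.*

*If $b_t+bb_v\le0$ and $\alpha,\beta\ge b$ at $t=0$, then $\alpha,\beta\ge b$ on $[0,\tau]$.*

*If $b_t+bb_v\ge0$ and $\alpha,\beta\le b$ at $t=0$, then $\alpha,\beta\le b$ on $[0,\tau]$.*

*Proof.* Put $f=\alpha-b$ and $g=\beta-b$. By (4) and $D_+v=\beta$,
$$
\begin{aligned}
D_+f&=k(f+b)(g-f)-b_t-b_v(g+b)\\
&=k(g-\alpha)\,f+(kb-b_v)\,g-(b_t+bb_v).
\end{aligned}
$$
The coefficients of $f$ and $g$ are bounded, and that of $g$ is nonnegative.

In the first case let $n(t)=\sup_x\max(-f,-g,0)$. Wherever $f<0$, the identity gives $D_+f\ge-Kn(t)$, with $K$ depending on the solution and on $b$. Integrate along the characteristic from the last time at which $f\ge0$. This gives $-f(t,x)\le K\int_0^tn$. The same bound holds for $-g$, using $D_-$. Thus $n(t)\le K\int_0^tn$, and $n=0$ by Gronwall's lemma.

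In the second case apply the same argument to $-f$ and $-g$. ∎

## 3. Proof of Theorem 1

### Step 1. The upper barrier

Consider a classical solution on $[0,\tau]$ with $\tau\le1$. By (A1), initially
$$\theta(v)\le C\sqrt\varepsilon\,s^{-(\gamma-1)/2}+C\le C.$$
Since $w$ and $z$ are transported, $w$, $z$ and $u=(w+z)/2$ stay uniformly bounded.

By (A1) and (A2), initially $\alpha,\beta\le B:=M/\sqrt{c_2(M)}$. Lemma 3 with $b=B$, followed by (3), gives
$$
\alpha,\beta\le B,\qquad v\le V:=M+B,\qquad c\ge c_2(V)>0. \tag{5}
$$

### Step 2. The lower barrier

We need a $C^1$ weight $\varphi(v)$ on $(1,V]$ such that
$$
0<\varphi\le s,\qquad k\varphi\le\varphi'\le1,\qquad N\le C_0\,\varphi(v)\ \text{ at }t=0, \tag{6}
$$
with $C_0$ independent of $\varepsilon$. Put $m=(\gamma-3)/4$. Since $\tilde\gamma<3$,
$$
ks=\frac{\gamma+1}4\,\frac{c_1^2}{c^2}+\frac{\tilde\gamma+1}4\,\frac sv\,\frac{c_2^2}{c^2}\le1+m\,\frac{c_1^2}{c^2}. \tag{7}
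$$

*If $\gamma\le3$, take $\varphi=s$.* Then $ks\le1$ by (7). Since $\lambda\ge1/4$, conditions (A3) and (A1) give
$$N\le M(\varepsilon s^{1-\gamma})^{\lambda-1/4}\,s\le C_0s\quad\text{at }t=0.$$

*If $\gamma>3$, take*
$$
\varphi=\frac{s}{1+m}\,(1+r)^{-m/(\gamma+1)},\qquad r=\frac{c_1^2}{c_2(V)^2}.
$$
Then $s\varphi'/\varphi=1+mr/(1+r)$. This lies between $ks$ and $1+m$, by (7) and $c_1^2/c^2\le r/(1+r)$. Hence $k\varphi\le\varphi'\le1$. Condition (A3) now reads $r^{m/(\gamma+1)}N\le Cs$, and together with (A5) it gives $N\le C_0\varphi$.

In both cases set
$$
T=\min\Big(1,\frac1{2C_0}\Big),\qquad b(t,v)=-\frac{\varphi(v)}{2T-t}.
$$
By (6), $b_v\le kb$, initially $\alpha,\beta\ge b$, and
$$b_t+bb_v=\frac{\varphi(\varphi'-1)}{(2T-t)^2}\le0.$$
For $\tau\le T$, Lemma 3 therefore gives the key estimate
$$
\alpha,\beta\ge-s/T. \tag{8}
$$
Since $\min(\alpha,\beta)=s_t-c|s_x|$, we can restate (8) as
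$$
c\,|\sigma_x|\le\sigma_t,\qquad\text{where }\sigma=e^{t/T}s. \tag{9}
$$
In particular $\sigma_t\ge0$, so
$$
s(t,x)\ge s(0,x)/e. \tag{10}
$$
By (3), (5) and (8), the derivatives $v_t,u_x,v_x$ are bounded uniformly in $\varepsilon$. By (10) and (A1), $1/s$ is bounded for each $\varepsilon$. The solution therefore continues to time $T$, which proves part 1.

### Step 3. The singular pressure vanishes

By (A4) there is $x_\varepsilon\in[-\ell^*,\ell^*]$ with $s(0,x_\varepsilon)\ge\underline v-1$. This is our only use of (A4). We may assume $L\ge\ell^*$.

At $t=0$, (3), (A2) and (A3) give
$$c_1^{3/2}|s_x|\le\sqrt{c_1}\,(|\alpha|+|\beta|)\le C.$$
Thus the function $\varepsilon^{3/4}s(0,\cdot)^{-(3\gamma-1)/4}$ has uniformly bounded derivative. It is also uniformly bounded at $x_\varepsilon$. Hence
$$
s(0,x)\ge C_L^{-1}\varepsilon^{3/(3\gamma-1)}\qquad(|x|\le L).
$$

By (9) and $s\ge\sigma/e$, the pressure gradient is dominated by an exact time derivative:
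$$
|\partial_xp_\varepsilon(v)|=c_1^2|s_x|\le c_1c\,|\sigma_x|\le C\sqrt\varepsilon\,\sigma^{-(\gamma+1)/2}\sigma_t.
$$
Integrating in time, we get for $|x|\le L$
$$
\int_0^T|\partial_xp_\varepsilon(v)|\,dt\le C\sqrt\varepsilon\,s(0,x)^{-(\gamma-1)/2}\le C_L\,\varepsilon^{1/(3\gamma-1)}. \tag{11}
$$
By (10), $p_\varepsilon(v(t,x_\varepsilon))\le C\varepsilon$. Therefore
$$\sup_{|x|\le L}p_\varepsilon(v)\le C\varepsilon+\int_{-L}^L|\partial_xp_\varepsilon(v)|\,dx,$$
and (11) proves part 2.

### Step 4. The limit

The functions $v_\varepsilon$ are uniformly bounded and uniformly Lipschitz in $(t,x)$. The functions $u_\varepsilon$ are uniformly bounded and uniformly Lipschitz in $x$. By (1) and (11),
$$
|u_\varepsilon(t,x)-u_\varepsilon(t',x)|\le C|t-t'|+C_L\,\varepsilon^{1/(3\gamma-1)}\qquad(|x|\le L).
$$
Along any sequence $\varepsilon\to0$, the $u_\varepsilon$ are thus equicontinuous on compact sets: the last term tends to zero, and any finitely many $u_\varepsilon$ are uniformly continuous there.

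By Arzelà–Ascoli, a subsequence of $(v_\varepsilon,u_\varepsilon)$ converges locally uniformly on $[0,T]\times\mathbb R$ to a Lipschitz pair $(v,u)$ with $v\ge1$. The bounds of part 1 give the weak-$*$ convergences, including those of the data.

By part 2, $p_\varepsilon(v_\varepsilon)\to0$ in $L^1((0,T)\times(-L,L))$. Every term in the weak form of (1) therefore converges, including the initial term. So $(v,u,0)$ is a weak solution of (2).

Finally, $v$ is differentiable a.e., and every point of $\{v=1\}$ is a minimum of $v$. Hence $u_x=v_t=0$ a.e. on that set. ∎

## 4. Proof of Theorem 2

Let $\gamma>3$ and $\eta=1/\log(1/\varepsilon)$, with $\varepsilon$ small. Consider any data that are uniformly bounded in $C^1$, with $s\ge\eta$ everywhere and $s=1$ for $|x|\ge2$.

Such data satisfy (A1)–(A4). Since $\eta$ decays more slowly than any power of $\varepsilon$, (A1) holds and $c,\alpha,\beta$ are bounded, which gives (A2). Condition (A3) holds because $\frac14>\frac1{\gamma+1}$. Condition (A4) holds with $\ell^*=4$ and $\underline v=3/2$.

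Both examples below are of this kind. Fix a smooth even function $\chi$, nondecreasing in $|x|$, that vanishes exactly on $[-1,1]$ and equals $1$ for $|x|\ge2$.

**(a)** Take
$$v^0_\varepsilon=1+\eta+(1-\eta)\chi,\qquad u^0_\varepsilon=-x(1-\chi).$$
The limit data are $v^0=1+\chi$ and $u^0=-x(1-\chi)$. Suppose they admit a weak solution on $[0,T]$ with $|v_x|,|u_x|\le\Lambda$, where $\Lambda>0$. Then also $|v_t|\le\Lambda$.

Take $a>1$ close to $1$, so that $\tau:=\chi(a)/(2\Lambda)<T$. Near the segments $[0,\tau]\times\{\pm a\}$ we have $v>1$. There $p=0$, and so $|u_t|\le\kappa\tilde\gamma\Lambda$. For $a$ close enough to $1$ and $t\le\tau$, it follows that
$$
u(t,a)-u(t,-a)\le-2a(1-\chi(a))+\kappa\tilde\gamma\,\chi(a)\le-1.
$$
Integrating $v_t=u_x$ gives
$$
0\le\int_{-a}^a\big(v(\tau,x)-1\big)\,dx\le\int_{-a}^a\chi\,dx-\tau\le\chi(a)\Big(2(a-1)-\frac1{2\Lambda}\Big).
$$
The right side is negative for $a$ close to $1$, a contradiction.

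**(b)** Choose an integer $j$ with $1-1/j\ge\vartheta$, and take
$$
s^0=\eta+(1-\eta)\chi^j,\qquad u^0(x)=-K\int_0^x\big(1-\chi(\xi/2)\big)\,s^0(\xi)^\vartheta\,d\xi.
$$
Since $\chi^j\le s^0\le1$, we have $|s^0_x|\le C(s^0)^\vartheta$. Also $s^0_x=0$ for $|x|\ge2$. For a large fixed $K$, therefore, $\alpha,\beta\le0$ and $N\le2Ks^\vartheta$ initially. By Lemma 3 with $b=0$, the inequalities $\alpha,\beta\le0$ persist.

Put $\mu=K\eta^\vartheta$, $\delta=\varepsilon^{1/(\gamma+1)}$ and $t_1=(\eta-\delta)/\mu$. Since $t_1\to0$, we may suppose that the solution exists beyond $t_1$.

The pair $s=\eta-\mu t$, $u=-\mu x$ solves (1) on $[0,t_1]$ with uniformly bounded $c$, and it has our data on $[-1,1]$. For small $\varepsilon$, uniqueness in its domain of determinacy shows that our solution has $s=\delta$ and $\alpha=-\mu$ at $(t_1,0)$.

Follow the $D_+$ characteristic from this point. Along it $D_+s=\beta\le0$, so $s\le\delta$. Hence $1\le c\le Cc_1$, and $k\ge1/(Cs)$ by the identity in (7). Moreover $\theta(v)=(w-z)/2\le C$ gives $s\ge\varepsilon^{1/(\gamma-1)}/C$. Thus
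$$
\frac{k}{\sqrt c}\ge C^{-1}\varepsilon^{-1/4}s^{(\gamma-3)/4}\ge C^{-1}\varepsilon^{-1/(2(\gamma-1))}.
$$
By (4), Lax's variable $y=\sqrt c\,\alpha$ satisfies $D_+y=-(k/\sqrt c)\,y^2$, and $y\le-\mu$ at time $t_1$. The life-span is therefore at most
$$t_1+C\varepsilon^{1/(2(\gamma-1))}/\mu,$$
which tends to $0$. ∎

**Remark.** The step of [BP] that fails is in the proof of Proposition 4.1, for a characteristic that starts away from $v=1$ and later approaches it. An identity valid at the blow-up time is applied there at an earlier time. In our proof, (8) controls that approach for all $\gamma$.
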